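\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand{\cB}{{\mathcal B}}
\newcommand{\BB}{{\mathbb B}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Well-Posedness in Critical Spaces]{A Short Proof of Well-Posedness in Critical Spaces for Quasilinear Parabolic Evolution Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{Primary: 35K90, 35K59. Secondary: 35K58}
\keywords{Quasilinear parabolic equations, critical spaces, maximal regularity, time weights}

\begin{abstract}
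We give a short proof of the local well-posedness theorem on which the theory of critical spaces of Pr\"uss, Simonett and Wilke is built. The criticality condition is used once, to show that the singular nonlinearity obeys the same pointwise estimate as the quasilinear term. Existence, uniqueness and Lipschitz dependence then follow from one contraction estimate for the right-hand side of the equation. The space-time embeddings of the earlier proofs are not needed, and no assumption is made on the geometry of the Banach spaces.
\end{abstract}

\maketitle

\section{Introduction}

Many parabolic equations can be solved for initial data that have exactly the regularity suggested by scaling. Pr\"uss, Simonett and Wilke \cite{PSW18} derived a long list of such results from one abstract theorem, \cite[Theorem 1.2]{PSW18}. In this note we give a new proof of that theorem. It consists of two observations.
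\begin{enumerate}
\item At each fixed time, a critical nonlinearity satisfies the same Lipschitz estimate as the quasilinear term. It therefore needs no function spaces of its own.
\item If the right-hand side of the linearized equation is taken as the unknown, all assertions of the theorem follow from one estimate on a ball in a weighted Lebesgue space.
\end{enumerate}

The treatment of quasilinear problems by maximal $L_p$-regularity goes back to Cl\'ement and Li \cite{ClLi93}. Time weights were introduced in this context by Pr\"uss and Simonett \cite{PrSi04} and applied to quasilinear equations by K\"ohne, Pr\"uss and Wilke \cite{KPW10}. LeCrone, Pr\"uss and Wilke \cite{LPW14} added subcritical singular nonlinearities. The critical case was settled by Pr\"uss and Wilke \cite{PrWi17} under a structural condition, which Hyt\"onen, van Neerven, Veraar and Weis \cite[Chapter 18]{HNVW23} later showed to be unnecessary. A related theory that does not use maximal regularity is due to Matioc, Roberti and Walker \cite{MRW24}.

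\medskip
We now describe the setting. Throughout, $X_1\hookrightarrow X_0$ is a dense embedding of Banach spaces, $1<p<\infty$, $1/p<\mu\le 1$, and
$$\sigma:=\mu-1/p,\qquad X_{\gamma,\mu}:=(X_0,X_1)_{\sigma,p}.$$
For $\sigma<s<1$ let $X_s$ be the complex interpolation space of order $s$. We write $|\cdot|_s$ for the norm of $X_s$ if $s=0$ or $\sigma<s\le 1$, and we reserve $|\cdot|_\sigma$ for the norm of $X_{\gamma,\mu}$. Closed balls in $X_{\gamma,\mu}$ are denoted by $\bar B(x,r)$. Given an open set $V_\mu\subset X_{\gamma,\mu}$, we study
\begin{equation}\label{qpp}
\dot u+A(u)u=F_1(u)+F_2(u),\quad t>0,\qquad u(0)=u_1,
\end{equation}
under the hypotheses of \cite{PSW18}.

\medskip\noindent
{\bf (H1)} The maps $A:V_\mu\to\cB(X_1,X_0)$ and $F_1:V_\mu\to X_0$ are locally Lipschitz.

\medskip\noindent
{\bf (H2)} There are $m\in\NN$, $\beta\in(\sigma,1)$, $\beta_j\in[\sigma,\beta]$ and $\rho_j\ge0$ such that the map $F_2:V_\mu\cap X_\beta\to X_0$ obeys
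$$|F_2(x)-F_2(y)|_0\le C\sum_{j=1}^m\big(1+|x|_\beta^{\rho_j}+|y|_\beta^{\rho_j}\big)|x-y|_{\beta_j},\qquad x,y\in V_\mu\cap X_\beta,$$
where $C$ may depend on a bound for $|x|_\sigma$ and $|y|_\sigma$.

\medskip\noindent
{\bf (H3)} $\rho_j(\beta-\sigma)+(\beta_j-\sigma)\le 1-\sigma$ for $j=1,\dots,m$.

\medskip\noindent
The \emph{critical} case is that of equality in {\bf (H3)} for some $j$. If $\beta_j=\sigma$, then by our convention the last factor in {\bf (H2)} is the norm of $X_{\gamma,\mu}$, as in \cite{PSW18}.

As usual, $f\in L_{p,\mu}$ means $t^{1-\mu}f\in L_p$, and $u\in H^1_{p,\mu}$ means $u,\dot u\in L_{p,\mu}$. We put
$$\EE_{0,\mu}(a):=L_{p,\mu}((0,a);X_0),\qquad
\EE_{1,\mu}(a):=H^1_{p,\mu}((0,a);X_0)\cap L_{p,\mu}((0,a);X_1).$$
A \emph{solution on $[0,a]$} is a function $u\in\EE_{1,\mu}(a)\cap C([0,a];V_\mu)$ with $u(0)=u_1$ that satisfies the equation in \eqref{qpp} almost everywhere. An operator $A_0\in\cB(X_1,X_0)$ has \emph{maximal $L_p$-regularity on $J=(0,T)$}, $T\le\infty$, if it is closed in $X_0$ and the problem $\dot u+A_0u=f$, $u(0)=0$, has a unique solution in $H^1_p(J;X_0)\cap L_p(J;X_1)$ for every $f\in L_p(J;X_0)$. If no interval is named, any $J$ is allowed.

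\begin{theorem}\label{main}
Assume {\bf (H1)}--{\bf (H3)}, and let $u_0\in V_\mu$ be such that $A_0:=A(u_0)$ has maximal $L_p$-regularity. Then there are $a,\eps,c>0$ with $\bar B(u_0,\eps)\subset V_\mu$ and with the following properties. For every $u_1\in\bar B(u_0,\eps)$, problem \eqref{qpp} has a solution $u(\cdot,u_1)$ on $[0,a]$. For $0<b\le a$, its restriction to $[0,b]$ is the only solution on $[0,b]$. Moreover, for all $u_1,u_2\in\bar B(u_0,\eps)$,
$$|u(\cdot,u_1)-u(\cdot,u_2)|_{\EE_{1,\mu}(a)}+\max_{0\le t\le a}|u(t,u_1)-u(t,u_2)|_\sigma\le c\,|u_1-u_2|_\sigma .$$
\end{theorem}

\noindent
This contains \cite[Theorem 1.2]{PSW18}. There one assumes in addition Condition {\bf (S)}, namely that $X_0$ is a UMD space and that a mixed derivative embedding holds.

The earlier proofs of the critical case estimate $F_2(u)$ by H\"older's inequality in time and by sharp embeddings
\begin{equation}\label{old}
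\EE_{1,\mu}(a)\hookrightarrow L_{q,\tau}((0,a);X_s),
\end{equation}
with exponents $q$ and weights $\tau$ fitted to each term in {\bf (H2)}. In \cite{PrWi17} these embeddings come from {\bf (S)}, Sobolev's embedding and Hardy's inequality, and the initial value is handled by a separate semigroup estimate. The simplest earlier proof known to us is that of \cite[Chapter 18]{HNVW23}; see also \cite[Section 1.3]{AgVe25} and \cite{ThVe26}. It obtains \eqref{old} from the trace theorem and an interpolation inequality, and then carries out the nonlinear estimates in these auxiliary spaces.

The proof below omits this whole part of the argument. Its only estimate for the nonlinearity is the time-independent inequality \eqref{key}, in which the parameters $\beta,\beta_j,\rho_j$ no longer appear. The fixed point argument is also shorter. The set on which it takes place does not depend on the initial value, no functions with vanishing trace have to be split off, and uniqueness does not require restarting the equation at positive times.

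The individual tools are known. Interpolation between $X_{\gamma,\mu}$ and $X_1$ is used in \cite{LPW14}, in \cite[Section 2.1]{PSW18} and in \cite{HNVW23}. Following it by Young's inequality is a classical step in energy estimates, for instance for the planar Navier--Stokes equations. In the critical variational setting of Agresti and Veraar \cite{AgVe24}, that is, for Hilbert spaces with $p=2$ and $\mu=1$, this step appears in abstract form in Theewis and Veraar \cite[Lemma 3.8]{ThVe24}. Solving for the right-hand side is a familiar device in perturbation theory, and our uniqueness proof is a standard continuity argument. The contribution of this note is to combine these tools so that they replace \eqref{old}, for all Banach spaces, exponents and weights.

Theorem \ref{main} is proved in Section 2. In Section 3 we pass to maximal solutions and recover the result on bilinear nonlinearities, \cite[Theorem 2.1]{PSW18}. The Appendix documents the two standard facts that we use.

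\section{Local well-posedness}

Subsection 2.1 records these two facts. Subsection 2.2 contains the pointwise estimate, and Subsection 2.3 the fixed point argument.

\subsection{Preliminaries}
For a function $f$ with values in $\RR$ or in $X_0$, and for $u\in\EE_{1,\mu}(a)$, we set
$$[f]_a:=\Big(\int_0^a|t^{1-\mu}f(t)|^p\,dt\Big)^{1/p},\qquad
\|u\|_a:=|u|_{\EE_{1,\mu}(a)}+\max_{0\le t\le a}|u(t)|_\sigma .$$
Adding $\omega u$ to both sides of \eqref{qpp} changes neither the solutions nor the validity of the hypotheses. By fact {\bf (a)} in Subsection \ref{app:lin}, we may therefore assume that $A_0$ has maximal $L_p$-regularity on $\RR_+$. The linear theory of \cite{PrSi04} then reads as follows.

\begin{proposition}\label{linear}
There is $M\ge1$ such that for all $a\in(0,\infty)$, $x\in X_{\gamma,\mu}$ and $f\in\EE_{0,\mu}(a)$, the problem
$$\dot u+A_0u=f\ \text{ on }(0,a),\qquad u(0)=x,$$
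has exactly one solution $u=S(x,f)$ in $\EE_{1,\mu}(a)$. It belongs to $C([0,a];X_{\gamma,\mu})$, and
\begin{equation}\label{MR}
\|S(x,f)\|_a\le M\big(|x|_\sigma+[f]_a\big).
\end{equation}
\end{proposition}

\noindent
By uniqueness, $S$ is linear and commutes with restriction to shorter intervals $(0,b)$. The second fact is the interpolation inequality
\begin{equation}\label{interpol}
|x|_s\le C_s|x|_\sigma^{1-\theta(s)}|x|_1^{\theta(s)},\qquad \theta(s):=\frac{s-\sigma}{1-\sigma},\qquad x\in X_1,\ \ \sigma\le s<1,
\end{equation}
which is proved in Subsection \ref{app:int}.

\subsection{A pointwise estimate}
We write \eqref{qpp} as $\dot u+A_0u=N(u)$, $u(0)=u_1$, where
$$N(x):=(A_0-A(x))x+F_1(x)+F_2(x),\qquad x\in V_\mu\cap X_1 .$$

\begin{lemma}\label{pointwise}
For every $\delta>0$ there are $r,K>0$ such that $\bar B(u_0,r)\subset V_\mu$ and
\begin{equation}\label{key}
|N(x)-N(y)|_0\le\delta|x-y|_1+K\big(1+|x|_1+|y|_1\big)|x-y|_\sigma
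\end{equation}
for all $x,y\in X_1\cap\bar B(u_0,r)$.
\end{lemma}

\begin{proof}
Choose a ball $\bar B(u_0,r_0)\subset V_\mu$ on which $A$ and $F_1$ have a Lipschitz constant $L>0$, and put $r:=\min\{r_0,\delta/(2L)\}$. For $x,y\in X_1\cap\bar B(u_0,r)$ let
$$h:=x-y,\qquad w:=1+|x|_1+|y|_1 .$$
The first two terms of $N$ contribute
\begin{equation}\label{quasi}
\big|(A_0-A(x))h+(A(y)-A(x))y+F_1(x)-F_1(y)\big|_0\le\frac\delta2|h|_1+Lw|h|_\sigma .
\end{equation}
With $\theta:=\theta(\beta)$ and $\theta_j:=\theta(\beta_j)\in[0,1)$, hypothesis {\bf (H3)} says that $\rho_j\theta\le1-\theta_j$. Since $|x|_\sigma,|y|_\sigma\le|u_0|_\sigma+r_0$ and $w\ge1$, inequality \eqref{interpol} gives
$$1+|x|_\beta^{\rho_j}+|y|_\beta^{\rho_j}\le Cw^{\rho_j\theta}\le Cw^{1-\theta_j},\qquad
|h|_{\beta_j}\le C|h|_\sigma^{1-\theta_j}|h|_1^{\theta_j}.$$
Hence {\bf (H2)} and Young's inequality yield, for every $\eta>0$,
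\begin{align*}
|F_2(x)-F_2(y)|_0&\le C_1\sum_{j=1}^m\big(w|h|_\sigma\big)^{1-\theta_j}|h|_1^{\theta_j}\\
&\le C_1\sum_{j=1}^m\Big(\eta|h|_1+\eta^{-\theta_j/(1-\theta_j)}\,w|h|_\sigma\Big),
\end{align*}
with $C_1>0$ independent of $x,y,\eta$. Take $\eta=\delta/(2mC_1)$ and add \eqref{quasi}.
\end{proof}

\noindent
By \eqref{key}, $N$ is continuous on $X_1\cap\bar B(u_0,r)$ with respect to $|\cdot|_1$. Fixing $y$ in \eqref{key}, we also see that $|N(x)|_0\le C(1+|x|_1)$ on this set. Consequently $N(u)\in\EE_{0,\mu}(b)$ whenever $u\in\EE_{1,\mu}(b)$ takes its values in $\bar B(u_0,r)$.

\subsection{Proof of Theorem \ref{main}}
Let $r$ and $K$ be given by Lemma \ref{pointwise} for $\delta=1/(8M)$, and set
$$\eps:=\min\Big\{\frac{r}{3M},\frac1{40KM^2}\Big\},\qquad z:=S(u_0,0).$$
Since $z$ is continuous in $X_{\gamma,\mu}$, and by dominated convergence, there is $a>0$ with
\begin{equation}\label{small}
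\max_{0\le t\le a}|z(t)-u_0|_\sigma\le\eps,\qquad \big[1+2|z|_1\big]_a\le\eps,\qquad [N(z)]_a\le\eps/4 .
\end{equation}
For $0<b\le a$ let $\BB_b:=\{f\in\EE_{0,\mu}(b):[f]_b\le\eps\}$. We look for a fixed point of
$$f\mapsto T(x,f):=N(S(x,f)).$$

\medskip\noindent
{\bf (i)} \emph{The estimate.}
Let $x,y\in\bar B(u_0,\eps)$ and $f,g\in\BB_b$, and put $u=S(x,f)$, $v=S(y,g)$. By \eqref{MR}, both $\|u-z\|_b$ and $\|v-z\|_b$ are at most $2M\eps$. So by \eqref{small}, $u$ and $v$ take their values in $\bar B(u_0,3M\eps)\subset\bar B(u_0,r)$, and
$$\big[1+|u|_1+|v|_1\big]_b\le\eps+4M\eps\le5M\eps .$$
Apply \eqref{key} to $u(t)$ and $v(t)$, bound $|u(t)-v(t)|_\sigma$ by its maximum, and take the norm $[\,\cdot\,]_b$. This gives
$$[N(u)-N(v)]_b\le(\delta+5KM\eps)\|u-v\|_b\le\frac1{4M}\|u-v\|_b .$$
By \eqref{MR} we conclude that
\begin{equation}\label{contr}
[T(x,f)-T(y,g)]_b\le\tfrac14\big(|x-y|_\sigma+[f-g]_b\big).
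\end{equation}
For $(y,g)=(u_0,0)$ we have $T(y,g)=N(z)$. Hence \eqref{small} and \eqref{contr} imply
\begin{equation}\label{self}
[T(x,f)]_b\le\tfrac34\eps .
\end{equation}
Thus $T(x,\cdot)$ is a strict contraction of $\BB_b$ into itself, for every $b\le a$.

\medskip\noindent
{\bf (ii)} \emph{Existence and Lipschitz dependence.}
Let $f_x$ be the fixed point of $T(x,\cdot)$ in $\BB_a$. Then $u(\cdot,x):=S(x,f_x)$ takes its values in $\bar B(u_0,r)\subset V_\mu$ and is a solution on $[0,a]$ with initial value $x$. From \eqref{contr} we get $[f_x-f_y]_a\le\frac13|x-y|_\sigma$, and so by \eqref{MR}
$$\|u(\cdot,x)-u(\cdot,y)\|_a\le\tfrac43M|x-y|_\sigma .$$

\medskip\noindent
{\bf (iii)} \emph{Uniqueness.}
Let $v$ be any solution on $[0,b]$, $b\le a$, with $v(0)=x\in\bar B(u_0,\eps)$. Put $g:=\dot v+A_0v\in\EE_{0,\mu}(b)$. Then $v=S(x,g)$ and $g=N(v)=T(x,g)$. If $[g]_b>\eps$, then $[g]_t=\eps$ for some $t\in(0,b)$, and \eqref{self} on the interval $(0,t)$ gives $\eps\le\frac34\eps$, which is absurd. Hence $g\in\BB_b$. The restriction of $f_x$ to $(0,b)$ is a fixed point of $T(x,\cdot)$ in $\BB_b$ as well. Therefore $g=f_x$ on $(0,b)$, and $v=u(\cdot,x)$ on $[0,b]$. \qed

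\begin{remarks}
{\bf (i)} Subsection 2.3 uses no property of $N$ other than \eqref{key} with $\delta=1/(8M)$. It thus applies to every equation $\dot u+A_0u=N(u)$ for which this inequality holds.

\noindent
{\bf (ii)} Equality in {\bf (H3)} causes no difficulty because it leads to the first power of $w$ in \eqref{key}, and the quasilinear term produces this power anyway, see \eqref{quasi}.

\noindent
{\bf (iii)} The spaces $X_s$ enter only through \eqref{interpol}. They may be replaced by any intermediate spaces into which $(X_0,X_1)_{s,1}$ embeds.
\end{remarks}

\section{Maximal solutions and bilinear nonlinearities}

\subsection{Maximal solutions}
The next statement follows from Theorem \ref{main} by the usual continuation argument, compare \cite{KPW10,LPW14}. We include the details.

\begin{corollary}\label{maximal}
Assume {\bf (H1)}--{\bf (H3)}, and suppose that $A(x)$ has maximal $L_p$-regularity for every $x\in V_\mu$. Then all solutions with a given initial value $u_0\in V_\mu$ are restrictions of one function $u=u(\cdot,u_0)$, defined on a maximal interval $[0,t_+)$. Moreover:
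\begin{enumerate}
\item[{\bf (i)}] $u\in H^1_{p,loc}((0,t_+);X_0)\cap L_{p,loc}((0,t_+);X_1)\hookrightarrow C((0,t_+);X_{\gamma,1})$.
\item[{\bf (ii)}] If $t_+<\infty$, then $u([0,t_+))$ lies in no compact subset of $V_\mu$.
\item[{\bf (iii)}] For every $b<t_+$ there are $\eta,C>0$ such that, for $x\in\bar B(u_0,\eta)$, the solution $u(\cdot,x)$ exists on $[0,b]$ and $\|u(\cdot,x)-u\|_b\le C|x-u_0|_\sigma$.
\end{enumerate}
\end{corollary}

\begin{proof}
If $v$ is a solution on $[0,b]$ and $0\le s<b$, then $v(s+\cdot)$ is a solution on $[0,b-s]$, because $t^{1-\mu}\le(s+t)^{1-\mu}$. Suppose that two solutions on $[0,b]$ have the same initial value, and let $[0,s]$ be the largest interval on which they agree. Theorem \ref{main}, applied at their common value at time $s$, excludes $s<b$. This proves uniqueness, and $u$ is the union of all solutions starting at $u_0$.

On compact subintervals of $(0,\infty)$ the weight is bounded above and below. Together with the trace embedding {\bf (b)} of Subsection \ref{app:lin} for $\mu=1$, this gives {\bf (i)}. It also shows that solutions can be glued. Indeed, let $v$ and $\tilde v$ be solutions on $[0,b]$ and $[0,b']$, with $\tilde v(0)=v(s)$ and $s<b<s+b'$. By uniqueness $v$ and $\tilde v(\cdot-s)$ agree on $[s,b]$, so they combine to a solution on $[0,s+b']$.

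Let $\Gamma\subset V_\mu$ be compact, and cover it by finitely many of the open balls with center $y\in\Gamma$ and radius $\eps(y)/2$, where $\eps(y)$ is taken from Theorem \ref{main}. We obtain $\tau,\eta_0>0$ and $c\ge1$ such that $u(\cdot,x)$ exists on $[0,2\tau]$ and
\begin{equation}\label{unif}
\|u(\cdot,x)-u(\cdot,y)\|_{2\tau}\le c|x-y|_\sigma\qquad\text{for } y\in\Gamma,\ x\in\bar B(y,\eta_0).
\end{equation}
If $t_+<\infty$ and $u([0,t_+))\subset\Gamma$, then restarting at a time $s>t_+-\tau$ and gluing extends $u$ beyond $t_+$. This proves {\bf (ii)}.

For {\bf (iii)} take $\Gamma=u([0,b])$, let $n\tau\le b<(n+1)\tau$, and put $\eta=\eta_0c^{-n}$. Let $x\in\bar B(u_0,\eta)$. By \eqref{unif}, gluing, and induction on $k=0,\dots,n$, the solution $u(\cdot,x)$ exists on $[0,(k+2)\tau]$ and
$$\|u(k\tau+\cdot,x)-u(k\tau+\cdot)\|_{2\tau}\le c^{k+1}|x-u_0|_\sigma .$$
Use the estimate for $k=0$ on $[0,2\tau]$. For $k\ge1$ use it on $[(k+1)\tau,(k+2)\tau]$, where $t^{1-\mu}$ and $(t-k\tau)^{1-\mu}$ are comparable. Summing over $k$ gives the claim.
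\end{proof}

\subsection{Bilinear nonlinearities}
We finally turn to the semilinear problem
\begin{equation}\label{bil}
\dot u+Au=G(u,u),\quad t>0,\qquad u(0)=u_0 .
\end{equation}

\begin{corollary}\label{bilinear}
Let $A\in\cB(X_1,X_0)$ have maximal $L_p$-regularity, and let $G:X_\beta\times X_\beta\to X_0$ be bilinear and bounded, where $\mu-1/p<\beta<1$ and
$$2\beta-1\le\mu-1/p .$$
Then the conclusions of Theorem \ref{main} and Corollary \ref{maximal} hold for \eqref{bil} and every $u_0\in X_{\gamma,\mu}$.
\end{corollary}

\begin{proof}
Take $V_\mu=X_{\gamma,\mu}$, $F_1=0$ and $F_2(x)=G(x,x)$. The identity
$$G(x,x)-G(y,y)=G(x,x-y)+G(x-y,y)$$
gives {\bf (H2)} with $m=\rho_1=1$ and $\beta_1=\beta$. Then {\bf (H3)} reads $2\beta-1\le\sigma$.
\end{proof}

\noindent
In \cite[Theorem 2.1]{PSW18}, $X_0$ is a UMD space and $A$ has bounded imaginary powers with power angle less than $\pi/2$. Such an operator has maximal $L_p$-regularity on bounded intervals, by the theorem of Dore and Venni \cite{DoVe87} in the form given by Pr\"uss and Sohr \cite{PrSo90}. Hence Corollary \ref{bilinear} contains that result.

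\section{Appendix}

\subsection{The linear problem}\label{app:lin}
The following results hold in arbitrary Banach spaces, for $1<p<\infty$ and $1/p<\mu\le1$. We write $\EE_{j,\mu}(\infty)$ for the spaces on $\RR_+$.

\medskip\noindent
{\bf (a)} If $A_0$ has maximal $L_p$-regularity on some interval, then $-A_0$ generates an analytic $C_0$-semigroup, and $\omega+A_0$ has maximal $L_p$-regularity on $\RR_+$ for all large $\omega$. See Dore \cite{Dor93} and \cite[Section 3.5]{PrSi16}.

\medskip\noindent
{\bf (b)} $\EE_{1,\mu}(\infty)$ embeds continuously into the space of bounded continuous functions $[0,\infty)\to X_{\gamma,\mu}$. See \cite[Proposition 3.1]{PrSi04}.

\medskip\noindent
{\bf (c)} If $A_0$ has maximal $L_p$-regularity on $\RR_+$, then $u\mapsto(u(0),\dot u+A_0u)$ is an isomorphism from $\EE_{1,\mu}(\infty)$ onto $X_{\gamma,\mu}\times\EE_{0,\mu}(\infty)$. See \cite[Theorem 3.2]{PrSi04}.

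\begin{proof}[Proof of Proposition \ref{linear}]
Extend $f$ by zero, solve on $\RR_+$ by {\bf (c)}, and restrict the solution to $(0,a)$. By {\bf (b)} and {\bf (c)}, it is continuous in $X_{\gamma,\mu}$ and satisfies \eqref{MR} with $M$ independent of $a$. Since $\mu>1/p$, any solution in $\EE_{1,\mu}(a)$ belongs to $H^1_1((0,a);X_0)\cap L_1((0,a);X_1)$. By {\bf (a)} it is then given by the variation of constants formula, and so it is unique.
\end{proof}

\subsection{The interpolation inequality}\label{app:int}
For $s=\sigma$, inequality \eqref{interpol} is trivial. Let $\sigma<s<1$ and $0\ne x\in X_1$. The $K$-functional of the couple $(X_0,X_1)$ satisfies $K(t,x)\le t|x|_1$ and $K(t,x)\le Ct^\sigma|x|_\sigma$, and $(X_0,X_1)_{s,1}$ embeds into $X_s$; see \cite[Theorems 3.1.2 and 4.7.1]{BeLo76}. Splitting the integral at $\tau>0$, we obtain
$$|x|_s\le C\int_0^\infty t^{-s}K(t,x)\,\frac{dt}t\le C\big(\tau^{1-s}|x|_1+\tau^{\sigma-s}|x|_\sigma\big).$$
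The choice $\tau^{1-\sigma}=|x|_\sigma/|x|_1$ gives \eqref{interpol}.

\end{document}
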